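\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ddef}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\coker}{coker}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\NN}{\mathbf N}
\newcommand{\RR}{\mathbf R}
\newcommand{\PP}{\mathbf P}
\newcommand{\OO}{\mathcal O}
\newcommand{\sF}{\mathcal F}
\newcommand{\sG}{\mathcal G}
\newcommand{\sI}{\mathcal I}
\newcommand{\ip}{\mathfrak p}

\begin{document}

\title[Powers of ideals on toric varieties]{Powers of ideals on toric varieties and the shape of multigraded regularity}
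\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the asymptotic behaviour of the multigraded regularity of the powers of a graded ideal $I$ in the Cox ring of a smooth projective toric variety. The region $\reg(I^n)$ lies between $n\Lambda$ and a fixed translate of $n\Lambda$, for an explicit rational polyhedron $\Lambda$. For large $n$ it is described exactly in terms of the faces of $\Lambda$, and the number of its minimal elements is a quasi-polynomial in $n$. We then identify the constant terms with regularities of stalks of morphisms defined on the blow-up. This extends theorems of Kodiyalam, of Cutkosky, Herzog and Trung, and of Chardin from projective spaces to all smooth projective toric varieties.
\end{abstract}

\maketitle

\section{Introduction}

For a graded ideal $I$ in a standard graded polynomial ring, the Castelnuovo--Mumford regularity of $I^n$ equals $dn+b$ for all large $n$. This is the theorem of Kodiyalam \cite{Ko} and of Cutkosky, Herzog and Trung \cite{CHT}. Kodiyalam expressed $d$ through the reductions of $I$. For ideals generated in one degree, Chardin \cite{Ch}, after Eisenbud and Harris \cite{EH} and H\`a \cite{Ha}, computed $b$ from the stalks of the projection of the blow-up onto the image of the map defined by $I$.

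Let now $S$ be the Cox ring of a smooth projective toric variety $X$, for instance a product of projective spaces. The regularity of a graded $S$-module, as defined by Maclagan and Smith \cite{MS}, is a subset of $\Pic X$ stable under addition of nef classes. The problem we address is to find what replaces the linear function in this setting.

The best result we know of is due to Bruce, Cranton Heller and Sayrafi \cite{BCS}. If $I$ is generated in degrees $a_1,\dots,a_q$, and all the classes $q_1-a_j$ and $a_j-q_2$ are nef, they find a class $c$ such that
\[
nq_1+c+\reg(S)\ \subseteq\ \reg(I^n)\ \subseteq\ nq_2+\Nef\qquad(n\geq1).
\]
Unless all the $a_j$ are equal, these two bounds move apart linearly in $n$. They leave open whether $\frac1n\reg(I^n)$ has a limit, what the limit is, and whether the regions eventually obey an exact rule. We answer these three questions.

For $x\in X$, let $K_x$ be the real cone spanned by the degrees of the variables of $S$ that do not vanish at $x$.

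\begin{thm}\label{main}
Let $I\neq0$ be generated by forms $f_1,\dots,f_q$ of degrees $a_1,\dots,a_q$, and let $\pi:Z\to X$ be the blow-up of its ideal sheaf $\sI$. Set
\[
\Lambda:=\bigcap_{y\in Z}\Big(\conv\{a_j\mid f_j\text{ generates }\sI\OO_Z\text{ at }y\}+K_{\pi(y)}\Big).
\]
Then $\Lambda$ is a rational polyhedron with recession cone $\Nef$, and the following hold.

{\rm(i)} There is $c\in\Pic X$ such that, for every $n\geq1$,
\[
(n\Lambda+c)\cap\Pic X\ \subseteq\ \reg(I^n)\ \subseteq\ n\Lambda .
\]

{\rm(ii)} There are finitely many $\chi_k\in\Pic X\times\ZZ$ and finitely generated monoids $\Gamma_k$, each spanning a proper face of the closed cone over $\Lambda\times\{1\}$, such that for $n\gg0$ and $d\in n\Lambda\cap\Pic X$,
\[
d\notin\reg(I^n)\iff(d+u,n)\in\chi_k+\Gamma_k\ \text{ for some $k$ and some nef $u\in\Pic X$}.
\]

{\rm(iii)} For $n\gg0$, the set of minimal elements of $\reg(I^n)$ stays at bounded Hausdorff distance from the union of the bounded faces of $n\Lambda$. Its cardinality is eventually a quasi-polynomial in $n$, whose degree is the largest dimension of a bounded face of $\Lambda$.
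\end{thm}

The polyhedron $\Lambda$ has a description parallel to Kodiyalam's. Its rational points are the quotients $d/n$ such that $(I^n)_d$ generates a reduction of $\sI^n$.

On a projective space $\Lambda$ is a half-line with an integral endpoint. In higher Picard rank it may have any number of vertices, and they need not be lattice points. Periodicity is then unavoidable. On $\PP^1\times\PP^1$, the ideal $I=(x_0^3,x_1^2,x_0y_0,x_0y_1)$ has
\[
\reg(I^n)=\{(d_1,d_2)\in\NN^2\mid d_1\geq2n,\ d_1+2d_2\geq3n+1\},
\]
with $\lfloor n/2\rfloor+2$ minimal elements (Example \ref{ex}).

The constant terms along the boundary of $\Lambda$ are regularities of stalks; see Theorem \ref{stalks}. For an ideal generated in one degree the answer is an exact linear formula.

\begin{cor}\label{equi}
If $I$ is generated by nonzero forms $f_1,\dots,f_q$ of the same degree $a$, then
\[
\reg(I^n)=na+\bigcap_{j=1}^q\reg\big(S[f_1/f_j,\dots,f_q/f_j]\big)\qquad\text{for }n\gg0.
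\]
\end{cor}

We work throughout with a finitely generated module over a polynomial extension of $S$. The results therefore also apply to the modules $I^nM$, to symmetric powers and to integral closures of powers (Theorem \ref{structure} and Corollary \ref{semilin}).

The method comes from \cite{Ch}. There the Rees algebra is regraded so that the generators of a reduction having the critical degree get degree zero. Each strand of its local cohomology is then a finitely generated module over these generators, and the limit is read from its support. We replace the critical degree by a whole cone of degrees, each defining a reduction, and show that the strand along this cone is finitely generated. The main additional point is that its support is a finite union of translated \emph{faces} of the cone (Theorem \ref{faces}).

For powers of ideal \emph{sheaves}, Bruce, Cranton Heller, Sayrafi and Seceleanu \cite{BCSS} showed that the limit shape is a Seshadri region, extending a theorem of Cutkosky, Ein and Lazarsfeld \cite{CEL}. That region contains $\Lambda$, possibly strictly, and by an example of Cutkosky \cite{Cu} it need not be rational. The multigraded Betti numbers of powers, and a regularity vector defined from them, are studied in \cite{BCH} and \cite{HS}. The recent extensions of the linearity theorem in \cite{HNN} and \cite{GNP} concern the $\ZZ$-graded regularity. Two of our tools are classical: Lemma \ref{zariski} goes back to Zariski \cite{Za}, and the cones of Section \ref{cone} are orbit cones in the sense of \cite{BH}.

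\section{Notation and setting}

The base field $\Bbbk$ is algebraically closed, and points are closed points. Let $X$ be a smooth projective toric variety of positive dimension. Its Cox ring $S=\Bbbk[x_1,\dots,x_r]$ is graded by the free abelian group $G:=\Pic X$, and $B\subset S$ is the irrelevant ideal. We use the following standard facts \cite[Chapters 5, 6 and 9]{CLS}.

The nef cone $\Nef\subset G\otimes\RR$ is rational polyhedral, has nonempty interior and contains no line. A class $d\in G$ is nef if and only if $S_d=H^0(X,\OO_X(d))$ has no base point. Hence $\Nef=\bigcap_{x\in X}K_x$. If $b\in G$ is ample, then $S_b\subseteq B$. For a graded $S$-module $M$ there are natural isomorphisms
\begin{equation}\label{serre}
\begin{aligned}
H^1_B(M)_d&\simeq\coker\big(M_d\to H^0(X,\widetilde M(d))\big),\\
H^{i+1}_B(M)_d&\simeq H^i(X,\widetilde M(d))\qquad(i\geq1).
\end{aligned}
\end{equation}
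In particular $H^i_B(M)=0$ for $i>\dim X+1$.

Set $G_+:=\Nef\cap G$ and fix a finite set $C$ of nonzero generators of this monoid. For $i\geq1$, let $L_i$ be the finite set of sums of $i-1$ elements of $C$, repetitions being allowed.

\begin{ddef}[\cite{MS}]
For a graded $S$-module $M$, let $\reg^+(M)$ be the set of $d\in G$ such that
\[
H^i_B(M)_{d-w+u}=0\qquad\text{for all }i\geq1,\ w\in L_i,\ u\in G_+ .
\]
The \emph{regularity} $\reg(M)$ is the set of $d\in\reg^+(M)$ such that $H^0_B(M)_{d+u}=0$ for all nonzero $u\in G_+$.
\end{ddef}

The two sets agree when $H^0_B(M)=0$, for instance when $M$ is an ideal. An element $d\in\reg(M)$ is \emph{minimal} if $d-u\notin\reg(M)$ for every nonzero $u\in G_+$.

The next lemma is the form of Mumford's theorem given in \cite{MS}. We recall the argument.

\begin{lemma}\label{mumford}
If $M$ is finitely generated and $d\in\reg^+(M)$, then $M_d$ generates the sheaf $\widetilde M(d)$.
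\end{lemma}

\begin{proof}
Let $e\in d+G_+$ and $u\in C$. The Koszul complex of the surjection $S_u\otimes\OO_X\to\OO_X(u)$ is locally split exact, so it remains exact after tensoring with $\widetilde M(e)$. As $H^i(X,\widetilde M(e-iu))=0$ for $i\geq1$, the map
$S_u\otimes H^0(X,\widetilde M(e))\to H^0(X,\widetilde M(e+u))$
is onto. By induction, $H^0(X,\widetilde M(d+u))$ is spanned by $S_u\cdot H^0(X,\widetilde M(d))$ for every $u\in G_+$. For $u$ sufficiently ample $\widetilde M(d+u)$ is globally generated, hence so is $\widetilde M(d)$. Finally $M_d\to H^0(X,\widetilde M(d))$ is onto because $H^1_B(M)_d=0$.
\end{proof}

A subset of a lattice is \emph{semilinear} if it is a finite union of translates of finitely generated submonoids. These are exactly the sets definable in Presburger arithmetic \cite{GS}. They are therefore stable under Boolean operations and under images and preimages by affine maps. If a semilinear subset of $G\times\NN$ has finite fibers over $\NN$, the cardinality of the fiber over $n$ is a quasi-polynomial for $n\gg0$ \cite{Wo}.

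\section{The cone of a family of modules}\label{cone}

Let $P:=S[T_1,\dots,T_q]$, with $q\geq1$, be graded by $G\times\ZZ$, where $\deg T_j=(a_j,1)$. We identify $G$ with $G\times\{0\}$ and call the last coordinate the \emph{height}. Let $N$ be a finitely generated graded $P$-module, with a fixed finite set of homogeneous generators. Its part $N_n$ of height $n$ is a finitely generated graded $S$-module, and $H^i_B(N)_{(d,n)}=H^i_B(N_n)_d$.

Consider the projective bundle $\pi:Y:=\Proj_X\bigoplus_n\widetilde{P_n}\to X$, and put $\OO_Y(d,n):=\pi^*\OO_X(d)\otimes\OO_Y(n)$. Elements of $P_\gamma$ are sections of $\OO_Y(\gamma)$. Let $\sF$ be the coherent sheaf on $Y$ defined by $\bigoplus_n\widetilde{N_n}$, and let $Z\subseteq Y$ be the closed subscheme defined by the annihilator of $\sF$.

Apply Serre's theorems over a finite affine cover of $X$. They give $n_0\geq1$ such that $\widetilde{N_n}\simeq\pi_*\sF(0,n)$ and $R^i\pi_*\sF(0,n)=0$ for $i>0$ and $n\geq n_0$. We also take $n_0$ larger than the heights of the generators of $N$. By \eqref{serre} and the projection formula, for $\chi$ of height at least $n_0$,
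\begin{equation}\label{onY}
\begin{aligned}
H^1_B(N)_\chi&\simeq\coker\big(N_\chi\to H^0(Z,\sF(\chi))\big),\\
H^{i+1}_B(N)_\chi&\simeq H^i(Z,\sF(\chi))\qquad(i\geq1).
\end{aligned}
\end{equation}
These isomorphisms commute with multiplication by elements of $P$. If $Z=\emptyset$, they show that $\reg^+(N_n)=G$ for $n\geq n_0$. Unless otherwise stated, we assume $Z\neq\emptyset$.

\begin{ddef}
For $y\in Z$, let $\omega_y$ be the real cone spanned by the degrees of those variables $x_i$, $T_j$ that do not vanish at $y$, and let
\[
\Lambda_y:=\conv\{a_j\mid T_j(y)\neq0\}+K_{\pi(y)}.
\]
Set $\sigma:=\bigcap_{y\in Z}\omega_y$ and $\Lambda:=\bigcap_{y\in Z}\Lambda_y$. A class $\gamma\in G\times\ZZ$ is \emph{free} if the elements of $P_\gamma$ have no common zero on $Z$.
\end{ddef}

Only finitely many distinct cones $\omega_y$ occur, so $\sigma$ and $\Lambda$ are rational polyhedra. The slice of $\sigma$ at height $n>0$ is $n\Lambda$. Its slice at height $0$ is $\bigcap_yK_{\pi(y)}$, which is the recession cone of $\Lambda$ and contains $\Nef$. Moreover $\Lambda$ contains every $a$ such that all the $a-a_j$ are nef. So $\sigma$ has nonempty interior.

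Since $P_\gamma$ is spanned by monomials, $\gamma$ is free if and only if, for each $y\in Z$, it is a sum of degrees of variables not vanishing at $y$. Hence the free classes form a submonoid of $\sigma$, and every lattice point of $\sigma$ has a free positive multiple.

We fix a monoid $\Gamma$ generated by finitely many free classes $\gamma_1,\dots,\gamma_s$ that span the cone $\sigma$. For each face $\tau$ of $\sigma$ we put $\Gamma_\tau:=\Gamma\cap\tau$. This monoid is generated by the $\gamma_j$ lying in $\tau$, and contains a positive multiple of each lattice point of $\tau$. We also fix a linear form $\ell_\tau$ that is nonnegative on $\sigma$ and satisfies $\sigma\cap\ker\ell_\tau=\tau$.

\begin{example}\label{rees}
Let $I=(f_1,\dots,f_q)\neq0$, and let $N=\bigoplus_nI^n$ be the Rees algebra, on which $T_j$ acts through $f_j$. Then $Z$ is the blow-up of $\sI$, and $T_j(y)\neq0$ means that $f_j$ generates $\sI\OO_Z$ at $y$. So $\Lambda$ is the polyhedron of Theorem \ref{main}. As $\pi(Z)=X$, its recession cone is $\Nef$. For $n\geq1$, the class $(d,n)$ is free exactly when the ideal sheaf generated by $(I^n)_d$ extends to $\sI^n\OO_Z$, that is, when it is a reduction of $\sI^n$.
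\end{example}

\begin{example}\label{const}
Let $M$ be a finitely generated graded $S$-module, and let $N=M[T]$ with $\deg T=(0,1)$. Then $N_n=M$ for $n\geq0$, and $\Lambda$ is the cone $K(M):=\bigcap K_x$, where $x$ runs over the support of $\widetilde M$.
\end{example}

\section{Local cohomology along the cone}

The following lemma plays the role of the finiteness of strands in \cite{Ch}.

\begin{lemma}\label{zariski}
Let $\beta_1,\dots,\beta_m$ be free classes, let $A:=\Sym(P_{\beta_1}\oplus\dots\oplus P_{\beta_m})$, and let $\sG$ be a coherent sheaf on $Z$. Then for every $i$,
\[
\bigoplus_{\lambda\in\NN^m}H^i\big(Z,\sG(\lambda_1\beta_1+\dots+\lambda_m\beta_m)\big)
\]
is a finitely generated $\NN^m$-graded $A$-module.
\end{lemma}

\begin{proof}
Each $P_{\beta_j}$ has finite dimension and generates $\OO_Z(\beta_j)$. Thus $\bigoplus_\lambda\sG(\sum\lambda_j\beta_j)$ is a quotient of $\sG\otimes_\Bbbk A$ and defines a coherent sheaf on $Z\times\Spec A$. The displayed module is the $i$-th cohomology of this sheaf. It is finitely generated because $Z\times\Spec A$ is projective over $A$ \cite[III.5.2]{Har}.
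\end{proof}

Call a face of $\sigma$ \emph{exceptional} if it contains no ample class of $G$. Such a face is proper.

\begin{thm}\label{faces}
Let $i\geq1$ and let $\chi\in G\times\ZZ$ have height at least $n_0$. Then
\[
\{\gamma\in\Gamma\mid H^i_B(N)_{\chi+\gamma}\neq0\}
\]
is a finite union of translates of monoids $\Gamma_\tau$, with $\tau$ exceptional.
\end{thm}

\begin{proof}
Put
\[
Q:=\bigoplus_{\gamma\in\Gamma}P_\gamma,\qquad H:=\bigoplus_{\gamma\in\Gamma}H^i_B(N)_{\chi+\gamma}.
\]
The algebra $Q$ is finitely generated by Gordan's lemma. By \eqref{onY}, $H$ is a quotient of the module in Lemma \ref{zariski} formed with $\gamma_1,\dots,\gamma_s$, the sheaf $\sF(\chi)$ and the index $i-1$. So $H$ is a finitely generated graded $Q$-module.

The grading group is torsion-free. Hence $H$ has a finite filtration whose quotients are shifts of rings $Q/\ip$, where $\ip$ is a graded prime containing the annihilator of $H$. For such a prime,
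\[
\Gamma(\ip):=\{\gamma\in\Gamma\mid Q_\gamma\not\subseteq\ip\}
\]
is a submonoid of $\Gamma$. It suffices to show that $\Gamma(\ip)=\Gamma_\tau$ for an exceptional face $\tau$.

We claim that
\begin{equation}\label{facecond}
\alpha,\beta\in\Gamma\ \text{ and }\ \alpha+\beta\in\Gamma(\ip)\quad\Longrightarrow\quad\alpha\in\Gamma(\ip).
\end{equation}
Indeed, $\alpha$ and $\beta$ are free. By Lemma \ref{zariski}, the bigraded ring
\[
\bigoplus_{(t,t')\in\NN^2}H^0(Z,\OO_Z(t\alpha+t'\beta))
\]
is finite over $\Sym(P_\alpha\oplus P_\beta)$. An element $f\in P_{\alpha+\beta}$ gives an element of bidegree $(1,1)$ of this ring, which satisfies a bihomogeneous equation of integral dependence. So there are $m\geq1$ and $g_l\in(P_\alpha)^l(P_\beta)^l$ such that
\[
g:=f^m+g_1f^{m-1}+\dots+g_m\in Q
\]
vanishes on the scheme $Z$. Then $g$ acts as zero on all twists of $\sF$, hence on $H$ by \eqref{onY}. Therefore $g\in\ip$. If $P_\alpha\subseteq\ip$, then every $g_l$ lies in $\ip$, and so does $f$. This proves \eqref{facecond}.

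By \eqref{facecond}, $\Gamma(\ip)$ is generated by the $\gamma_j$ it contains. Let $\gamma^*$ be their sum, and let $\tau$ be the face having $\gamma^*$ in its relative interior. Then $\Gamma(\ip)\subseteq\Gamma_\tau$. Conversely, let $\gamma\in\Gamma_\tau$. For $m$ large we have $m\gamma^*-\gamma\in\tau$, so $m'(m\gamma^*-\gamma)\in\Gamma$ for some $m'\geq1$. Thus $mm'\gamma^*\in\gamma+\Gamma$, and $\gamma\in\Gamma(\ip)$ by \eqref{facecond}. Hence $\Gamma(\ip)=\Gamma_\tau$.

Finally, suppose that $\tau$ contains an ample class. Then $\Gamma(\ip)$ contains an ample class $b$. But $Q_b=S_b\subseteq B$, and $H$ is finitely generated and $B$-torsion. So the elements of $Q_b$ act nilpotently on $H$ and lie in $\ip$, a contradiction.
\end{proof}

\begin{cor}\label{support}
Let $i\geq1$ and $c\in G$. The set of $\chi\in\sigma-c$ of height at least $n_0$ such that $H^i_B(N)_\chi\neq0$ is a finite union of translates of monoids $\Gamma_\tau$, with $\tau$ exceptional.
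\end{cor}

\begin{proof}
Each lattice point of $\sigma$ is the sum of an element of $\Gamma$ and a lattice point of the bounded set $\sum_j[0,1]\gamma_j$. So the lattice points of $\sigma-c$ form a finite union of sets $\chi+\Gamma$. Since the $\gamma_j$ have nonnegative heights, Dickson's lemma shows that the same is true of the lattice points of height at least $n_0$. Apply Theorem \ref{faces} to each of these sets.
\end{proof}

\section{The regularity of powers}

Corollary \ref{support} only controls degrees in a translate of $\sigma$. We first show that no other degree matters.

\begin{lemma}\label{outer}
There is $c'\in G$ such that $\reg^+(N_n)\subseteq n\Lambda-c'$ for all $n\geq n_0$. If $N$ is generated in degree $(0,0)$, then $\reg^+(N_n)\subseteq n\Lambda$ for all $n\geq1$.
\end{lemma}

\begin{proof}
Choose $c'$ such that $c'+e-ha_j$ is nef for every $j$ and every degree $(e,h)$ of a generator of $N$. In the second case take $c'=0$. In both cases $n$ exceeds the heights of the generators, so $\pi^*\widetilde{N_n}\to\sF(0,n)$ is onto.

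Let $d\in\reg^+(N_n)$ and $y\in Z$. By Lemma \ref{mumford}, $N_{(d,n)}$ generates $\sF(d,n)$, whose fiber at $y$ is not zero. So there are a generator of $N$, of degree $(e,h)$ say, and a monomial of degree $(d-e,n-h)$ that does not vanish at $y$. Hence
\[
d-e\in(n-h)a+K_{\pi(y)}\quad\text{for some }a\in\conv\{a_j\mid T_j(y)\neq0\}.
\]
As $c'+e-ha\in\Nef\subseteq K_{\pi(y)}$, we get $d+c'\in na+K_{\pi(y)}\subseteq n\Lambda_y$. This holds for every $y\in Z$.
\end{proof}

\begin{thm}\label{structure}
Let $c'$ be as in Lemma \ref{outer}. There are $c\in G$, finitely many classes $\chi_k\in G\times\ZZ$ and exceptional faces $\tau_k$ such that, for all $n\geq n_0$:

{\rm(i)} a class $d\in G$ lies in $\reg^+(N_n)$ if and only if $d\in n\Lambda-c'$ and
\[
(d,n)\notin\chi_k+\Gamma_{\tau_k}-G_+\quad\text{for every }k;
\]

{\rm(ii)} $(n\Lambda+c)\cap G\subseteq\reg^+(N_n)\subseteq n\Lambda-c'$.
\end{thm}

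\begin{proof}
Put $c'':=c'+\dim X\cdot\sum_{u\in C}u$. For $1\leq i\leq\dim X+1$, let $\Sigma_i$ be the set given by Corollary \ref{support} for $i$ and $c''$.

Let $d\in n\Lambda-c'$. For $w\in L_i$ and $u\in G_+$, the degree $(d-w+u,n)$ lies in $\sigma-c''$. So $d\notin\reg^+(N_n)$ if and only if $(d,n)\in\Sigma_i+w-G_+$ for some $i$ and some $w\in L_i$. The union of the finitely many sets $\Sigma_i+w$ has the form $\bigcup_k(\chi_k+\Gamma_{\tau_k})$. Together with Lemma \ref{outer}, this gives (i).

Fix an ample class $b\in G$. The form $\ell_{\tau_k}$ is at most $\ell_{\tau_k}(\chi_k)$ on $\chi_k+\Gamma_{\tau_k}-G_+$, and at least $m\,\ell_{\tau_k}(b)$ on $\sigma+mb$. Since $\tau_k$ is exceptional, $\ell_{\tau_k}(b)>0$. For $m$ large, $\sigma+mb$ therefore misses all the sets in (i), and $mb+c'$ is nef. Then (ii) holds with $c=mb$.
\end{proof}

\begin{cor}\label{semilin}
{\rm(i)} For every finitely generated graded $P$-module $N$, the set
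\[
\{(d,n)\in G\times\NN\mid d\in\reg(N_n)\}
\]
is semilinear.

{\rm(ii)} For every finitely generated graded $S$-module $M$, the set $\reg(M)$ is semilinear. If $M\neq0$ and $H^0_B(M)=0$, it contains the lattice points of a translate of the cone $K(M)$ and is contained in another translate of $K(M)$.
\end{cor}

\begin{proof}
The $P$-module $H^0_B(N)$ is finitely generated. For a graded prime $\ip$ of $P$, the degrees in which $P/\ip$ is nonzero form the monoid generated by the degrees of the variables outside $\ip$. A prime filtration thus shows that the degrees in which $H^0_B(N)$ is nonzero form a semilinear set.

By Theorem \ref{structure}(i), or trivially if $Z=\emptyset$, the part of the set in (i) of height at least $n_0$ is therefore semilinear. Applying this and Theorem \ref{structure}(ii) to Example \ref{const} proves (ii). Applying (ii) to the modules $N_n$ with $0\leq n<n_0$ completes the proof of (i).
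\end{proof}

Part (ii) describes the regions that arise for torsion modules, which need not lie in a translate of the nef cone \cite{BCS}.

\begin{proof}[Proof of Theorem \ref{main}]
Let $N$ be the Rees algebra, as in Example \ref{rees}. Then $\reg(I^n)=\reg^+(N_n)$, and we may take $c'=0$. So (ii) is Theorem \ref{structure}(i).

The second inclusion in (i) is Lemma \ref{outer}. The first holds for $n\geq n_0$ by Theorem \ref{structure}(ii). For each $n<n_0$, the set $\reg(I^n)$ is nonempty by Corollary \ref{semilin}(ii), and $n\Lambda$ lies in a translate of $\Nef$. Adding a sufficiently ample class to $c$ takes care of these finitely many $n$.

We turn to (iii). Below, ``bounded'' means bounded independently of $n$ and of the points considered. The height zero slice of $\sigma$ is $\Nef$. So the bounded faces of $\Lambda$ correspond to the nonzero faces of $\sigma$ that meet $\Nef$ only at the origin.

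\smallskip
\emph{Minimal elements are close to bounded faces.} Let $n\geq n_0$, let $d$ be minimal in $\reg(I^n)$, and let $u\in G_+$ be the primitive vector of an extremal ray of $\Nef$. We claim that there is a face $\tau$ of $\sigma$ with $\ell_\tau(u)>0$ and $\ell_\tau(d,n)$ bounded. As $d-u\notin\reg(I^n)$, Theorem \ref{structure}(i) leaves two cases.

If $(d-u,n)\notin\sigma$, there is a facet $\tau$ with $\ell_\tau(d-u,n)<0$. Then $0\leq\ell_\tau(d,n)<\ell_\tau(u)$, as claimed.

Otherwise $(d-u,n)\in\chi_k+\Gamma_{\tau_k}-G_+$ for some $k$. Then
\[
0\leq\ell_{\tau_k}(d,n)\leq\ell_{\tau_k}(\chi_k+u).
\]
Suppose that $u\in\tau_k$, so that $mu\in\Gamma_{\tau_k}$ for some $m\geq1$. Then
\[
(d,n)=(d-u,n)+mu-(m-1)u\ \in\ \chi_k+\Gamma_{\tau_k}-G_+ ,
\]
which contradicts $d\in\reg(I^n)$. Hence $\ell_{\tau_k}(u)>0$, and the claim follows.

Add the forms so obtained, one for each extremal ray of $\Nef$. The sum $\ell$ belongs to a finite set of forms. It is nonnegative on $\sigma$ and positive on $\Nef\setminus\{0\}$, and $\ell(d,n)$ is bounded. Write $(d,n)=\sum t_j\gamma_j$ with real $t_j\geq0$. Then $t_j$ is bounded whenever $\ell(\gamma_j)>0$. So $(d,n)$ is at bounded distance from the face $\sigma\cap\ker\ell$. For $n$ large this face is nonzero, hence it is the cone over a bounded face $\Phi$ of $\Lambda$. Thus $d$ is at bounded distance from $n'\Phi$ for some real $n'$ with $n-n'$ bounded, and therefore from $n\Phi$.

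\smallskip
\emph{Bounded faces are close to minimal elements.} Let $\Phi$ be a bounded face of $\Lambda$, let $\tau$ be the cone over it, and let $v\in\Phi$. Since $\Nef$ has nonempty interior, there is a lattice point $d\in nv+c+\Nef$ at bounded distance from $nv$. By (i), $d\in\reg(I^n)$. Moreover $\ell_\tau(d,n)$ is bounded.

The form $\ell_\tau$ is nonnegative on $\reg(I^n)\times\{n\}$ and positive on $\Nef\setminus\{0\}$. So the set of $u\in G_+$ with $d-u\in\reg(I^n)$ is bounded. Choosing such a $u$ with $\ell_\tau(u)$ maximal gives a minimal element $d-u$ at bounded distance from $nv$.

\smallskip
Let $\delta$ be the largest dimension of a bounded face of $\Lambda$. By the two estimates, for $n\gg0$ the number of minimal elements lies between two positive constant multiples of $n^\delta$. Minimality is the condition that $d\in\reg(I^n)$ and $d-u\notin\reg(I^n)$ for all $u\in C$. By Corollary \ref{semilin} it defines a semilinear set of pairs $(d,n)$. The number of minimal elements is thus eventually a quasi-polynomial, and its degree is $\delta$.
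\end{proof}

\section{Regularity of powers and regularity of stalks}

Let $R$ be the Rees algebra of $I\neq0$, and let $\gamma=(e,m)$ be a free class with $m\geq1$. Every rational point of $\Lambda$ has the form $e/m$ for such a class. Choose nonzero elements $g_1,\dots,g_p$ spanning $R_\gamma=(I^m)_e$. They define a morphism
\[
\varphi:Z\longrightarrow W:=\Proj\Bbbk[R_\gamma].
\]
For $h\in\ZZ$, the height $h$ part $(R_{g_l})_h$ of the localization $R_{g_l}$ is a $G$-graded $S$-module. Set
\[
\reg(\varphi,h):=\bigcap_{l=1}^p\reg\big((R_{g_l})_h\big).
\]
The module $(R_{g_l})_h$ is also a module over the ring of the chart $g_l\neq0$ of $W$, which sits in degree zero. Local cohomology commutes with localization on this ring. So $\reg(\varphi,h)$ is the intersection of the regularities of the stalks over the points of $W$. This is the multigraded form of the regularity over a scheme introduced in \cite{Ch}.

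\begin{thm}\label{stalks}
Let $d\in G$ and $h\in\ZZ$. If $d\in\reg(\varphi,h)$, then $d+te\in\reg(I^{h+tm})$ for all $t\gg0$. Otherwise $d+te\notin\reg(I^{h+tm})$ for all $t\gg0$.
\end{thm}

\begin{proof}
All the modules involved are torsion-free over $S$, so only $H^i_B$ with $i\geq1$ matters.

Fix $i\geq1$ and $\chi\in G\times\ZZ$. By \eqref{onY} and Lemma \ref{zariski}, for $t_0$ large the module $\bigoplus_{t\geq t_0}H^i_B(R)_{\chi+t\gamma}$ is finitely generated over the standard graded algebra $\Bbbk[R_\gamma]$. The direct limit of its components under multiplication by $g_l$ is $H^i_B(R_{g_l})_\chi$. This gives an alternative:
\begin{itemize}
\item[(a)] if $H^i_B(R_{g_l})_\chi=0$ for all $l$, then $H^i_B(R)_{\chi+t\gamma}=0$ for all $t\gg0$;
\item[(b)] otherwise $H^i_B(R)_{\chi+t\gamma}\neq0$ for all $t\gg0$.
\end{itemize}
The second assertion of the theorem follows from (b).

For the first, infinitely many degrees $\chi$ have to be treated at once. Choose $\Gamma$ so that it contains $\gamma$. Suppose that $d+te\notin\reg(I^{h+tm})$ for infinitely many $t$. Then there are $i\geq1$, $w\in L_i$ and, for infinitely many $t$, classes $u_t\in G_+$ such that $H^i_B(R)$ is nonzero in degree
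\[
\theta_t:=(d-w+u_t,h)+t\gamma .
\]
For $t$ large, the $\theta_t$ lie in a fixed translate $\sigma-c$ and have height at least $n_0$. By Corollary \ref{support}, infinitely many of them lie in a single set $\chi'+\Gamma_\tau$ on which $H^i_B(R)$ is everywhere nonzero.

The form $\ell_\tau$ is constant on this set, and $\ell_\tau(u_t)\geq0$. This forces $\ell_\tau(\gamma)=0$, so $\gamma\in\Gamma_\tau$. Fix one $t_1$ with $\theta_{t_1}\in\chi'+\Gamma_\tau$. Then $H^i_B(R)$ is nonzero in degree $(d-w+u_{t_1},h)+t\gamma$ for all $t\geq t_1$. By (a), $d\notin\reg(\varphi,h)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{equi}]
Here $\Lambda=a+\Nef$. The class $\gamma=(a,1)$ is free, as are the elements of $C$. Let $\Gamma$ be the monoid they generate, and apply Theorem \ref{structure}(i) with $c'=0$.

If $\gamma\notin\tau_k$, the set $\chi_k+\Gamma_{\tau_k}-G_+$ lies in a single height and plays no role for $n\gg0$. If $\gamma\in\tau_k$, its slice at any large height $n$ is the translate by $na$ of a set independent of $n$. Hence $\reg(I^n)-na$ does not depend on $n$ for $n\gg0$. By Theorem \ref{stalks} it equals $\reg(\varphi,0)$. With $g_j=f_j$ we have $(R_{g_j})_0=S[f_1/f_j,\dots,f_q/f_j]$.
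\end{proof}

We end by showing that the complexity allowed by Theorem \ref{main} does occur.

\begin{example}\label{ex}
Let $X=\PP^1\times\PP^1$, with $\deg x_i=(1,0)$, $\deg y_i=(0,1)$ and $C=\{(1,0),(0,1)\}$. Let $I=(x_0^3,x_1^2,x_0y_0,x_0y_1)$. Then $\sI=\OO_X$ and $Z=X$.

Where $x_1=0$, the nonvanishing generators have degrees $(3,0)$ and $(1,1)$. Where $x_0=0$, only $x_1^2$ is nonzero. Elsewhere all three degrees occur. Thus
\[
\Lambda=\{d_1\geq2,\ d_2\geq0,\ d_1+2d_2\geq3\},
\]
with vertices $(3,0)$ and $(2,\frac12)$.

The module $S/I^n$ is $B$-torsion and $\reg(S)=\NN^2$. So $\reg(I^n)$ is the set of $d\in\NN^2$ with $(I^n)_d=S_d$. The product of $x_0^\alpha x_1^\beta$ with a monomial of degree $d_2$ in $y_0,y_1$ lies in $I^n$ if and only if
\[
\lfloor\beta/2\rfloor+\min\{\alpha,\lfloor(\alpha+2d_2)/3\rfloor\}\geq n .
\]
We need this whenever $\alpha+\beta=d_1$. The case $\alpha=0$ gives $d_1\geq2n$, and the case $\beta=1$ gives $d_1+2d_2\geq3n+1$. These conditions suffice, because $\lfloor\beta/2\rfloor+\alpha\geq\lfloor d_1/2\rfloor$ and $3\lfloor\beta/2\rfloor\geq\beta-1$. This is the formula in the introduction.

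The minimal elements are $(2n,\lfloor n/2\rfloor+1)$ and the points $(3n+1-2j,j)$ for $0\leq j\leq\lfloor n/2\rfloor$. By contrast, the regularity of the sheaf $\sI^n$ is $\NN^2$ for every $n$.
\end{example}

\begin{pro}
Let $X$ be a product of projective spaces. Up to translation by an element of $G$, the polyhedra $\Lambda$ attached to nonzero graded ideals of $S$ are exactly the intersections
\[
\bigcap_{k=1}^m(\conv A_k+\Nef),
\]
where $m\geq1$ and $A_1,\dots,A_m$ are nonempty finite subsets of $G$.
\end{pro}

\begin{proof}
Here $K_x=\Nef$ for every $x$, so $\Lambda$ has this form.

Conversely, after a translation we may assume that $A_k\subset G_+$ for all $k$. Choose distinct points $p_1,\dots,p_m\in X$. Let $V_k\subseteq S_e$ be the space of forms vanishing at every $p_l$ with $l\neq k$. For $e$ sufficiently ample, each $V_k$ has no other common zero.

Let $I$ be generated by the spaces $V_kS_a$, for $1\leq k\leq m$ and $a\in A_k$. Then $\sI=\OO_X$. The generators that do not vanish at $p_k$ have $e+A_k$ as their set of degrees. At any other point this set is $e+\bigcup_kA_k$. Hence $\Lambda=e+\bigcap_k(\conv A_k+\Nef)$.
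\end{proof}

\begin{remark}
Theorem \ref{structure} applies to $\bigoplus_nI^nM$, to $\Sym_S(M)$ and to $\bigoplus_n\overline{I^n}$, as long as the support $Z$ is not empty. The last module is finite over the Rees algebra of $I$ and has the same support. So the regularity of $\overline{I^n}$ has the same limit polyhedron as that of $I^n$. Our proofs give no bound on the class $c$, or on the exponent from which Theorem \ref{main}(ii) holds.
\end{remark}

\end{document}
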